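\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Composition factors of tensor product modules over the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V'_{\alpha,\beta}$ be an irreducible module from the intermediate series, and let $L(c,h)$ be an irreducible highest weight module over the Virasoro algebra which is not a Verma module. We determine all composition factors of $V'_{\alpha,\beta}\otimes L(c,h)$, with their multiplicities, for all values of the four parameters. Every multiplicity is at most $4$, and this bound is attained. When $L(c,h)$ is a minimal model, the quotient by the socle is a direct sum of minimal models prescribed by the fusion rules. This proves the reducibility criterion conjectured by Radobolja and disproves the second part of his conjecture: the length of a reducible tensor product need not be $2$, and can be arbitrarily large.\medskip

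\textbf{Keywords}: Virasoro algebra, intermediate series, tensor product, composition factor, minimal model, fusion rules

\textbf{AMS classification}: 17B10, 17B68, 17B69
\end{abstract}

\section{Introduction}

By a theorem of Mathieu \cite{Mathieu}, an irreducible weight module over the Virasoro algebra with finite-dimensional weight spaces is a highest weight module, a lowest weight module, or a member of the intermediate series. The tensor products $V'_{\alpha,\beta}\otimes L(c,h)$ were introduced by Zhang \cite{Zhang} as a source of irreducible modules outside this list.

Their irreducibility is now understood. Radobolja \cite{Rad} related it to integral roots of a polynomial attached to a singular vector. Chen, Guo and Zhao \cite{CGZ} proved a criterion of this kind for all $(c,h)$. They also showed that, when the Verma module $V(c,h)$ is reducible, the tensor product has a unique irreducible submodule $W$, and that the quotient by $W$ has a finite filtration by highest weight modules. These results give the highest weights of the layers, but they do not say which quotients of Verma modules occur. The quotient by $W$ was identified in \cite{Rad} for $h=0$ with $c\neq c_{p,q}$, and for the minimal models with $c=-22/5$ and $c=1/2$. It was conjectured there that, for every minimal model, reducibility is governed by the fusion rules and the quotient is a single minimal model.

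In this paper we find the composition factors of the quotient and their multiplicities, with no restriction on the parameters (Theorem \ref{main}). The answer is expressed through polynomials of degree at most two in the functions $\xi$, $\sin\pi\xi$ and $\sin(\pi\xi/t)$ on an explicit finite set, where $c=13-6t-6t^{-1}$. In particular no multiplicity exceeds $4$, although the filtration can have arbitrarily many layers.

In Section \ref{appl} we decide when the tensor product has finite length (Corollary \ref{length}). Subsection \ref{min} gives the complete structure for all minimal models (Theorem \ref{minimal}). The first half of the conjecture from \cite{Rad} is true, while the second half fails, for instance at $c=4/5$. Subsection \ref{other} contains further examples, including one with multiplicity $4$. We do not determine the extensions between the composition factors in general.

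\medskip
\textbf{Remark} The proof deforms the parameters and replaces a module with a Verma flag by a lattice over a commutative ring. This idea is due to Soergel \cite{Soergel} and was developed for Kac--Moody algebras by Fiebig \cite{Fiebig}. For its relation to Whittaker functors see \cite{Backelin}. Lemma \ref{poles} is a module-theoretic form of Zamolodchikov's residue formula for conformal blocks \cite{Zam1}. The calculation of common roots in Subsection \ref{min} is the one underlying the fusion rules \cite{FF88,Wang}. Together with \cite{CGZ}, it is already enough for the first half of the conjecture.

\section{Preliminaries}

The Virasoro algebra $\Vir$ has a basis $\{C,L_n:n\in\Z\}$ with $C$ central and
$[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}C$. Let $\Vir_-$ be the span of the $L_n$ with $n<0$. We write $V(c,h)$ for the Verma module, $v$ for its highest weight vector, and $L(c,h)$ for its irreducible quotient. The multiplicity $[M:L(c,\Delta)]$ is the coefficient of the character of $L(c,\Delta)$ in the character of $M$.

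The module $V_{\alpha,\beta}=\bigoplus_{m\in\Z}\C v_m$ is given by
\[
L_nv_m=-(m+\alpha+\beta+n\beta)v_{m+n},\qquad Cv_m=0,
\]
and depends on $\alpha$ only modulo $\Z$. Its unique nontrivial irreducible subquotient is denoted by $V'_{\alpha,\beta}$. Since $V'_{0,0}\cong V'_{0,1}$, we lose nothing by assuming that $(\alpha,\beta)\notin\Z\times\{0\}$. Then $V'_{\alpha,\beta}=V_{\alpha,\beta}$, except when $\alpha\in\Z$ and $\beta=1$. In that case $V'_{\alpha,\beta}$ is a submodule of codimension one.

Choose $t\in\C^*$ and $\lambda\in\C$ such that
\[
c=13-6t-6t^{-1},\qquad 1-\beta=H(\lambda),\qquad\text{where } H(\xi)=\frac{\xi^2-(t-1)^2}{4t}.
\]
Put $h_{m,n}=H(mt-n)$ for $m,n\in\Z$. If $t\in\Q$, write $t=q/p$ with $p,q$ coprime and $p>0$. If $t\notin\Q$, put $p=q=0$. In both cases the integral solutions of $xt-y=0$ form the group $\Z(p,q)$. The conditions $t>0$ and $t<0$ will be used only for rational $t$. If $t>0$, $0<m<p$ and $0<n<q$, then $L(c,h_{m,n})$ is a \emph{minimal model}, and the central charge is denoted by $c_{p,q}$.

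Let $\preceq$ be the partial order on $\C$ generated by
\[
h_{m,n}\prec h_{m,-n}=h_{m,n}+mn\qquad(m,n>0).
\]
Weights of minimal models are minimal in this order. For $m,n>0$ set
\[
I_m=\{1-m,3-m,\dots,m-1\},\qquad
P_{m,n}(z)=\prod_{i\in I_m,\,j\in I_n}\bigl(H(\lambda+it-j)-z\bigr).
\]
Define linear forms $\gamma_{g,z}$ on $U(\Vir_-)$ by
\[
\gamma_{g,z}(L_{-k_l}\cdots L_{-k_1})=\prod_{j=1}^{l}\bigl(g+k_1+\dots+k_{j-1}+k_jH(\lambda)-z\bigr).
\]

The module $V(c,h)$ is reducible exactly when $h=h_{r,s}$ for some $r,s>0$. In that case we single out two such pairs $(r_1,s_1)$ and $(r_2,s_2)$. If $t\notin\Q$ there is only one pair, and we take it twice. If $t\in\Q$, write $h=H(\zeta)$ with $\zeta/t\geq0$ and require
\[
r_1t-s_1=\zeta,\quad 1\le s_1\le|q|,\qquad r_2t-s_2=-|\zeta|,\quad 1\le r_2\le p.
\]
Then, for some integer $k\geq 0$,
\begin{equation}\label{k}
(r_1,s_1)+\operatorname{sgn}(t)\,(r_2,s_2)=k(p,q).
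\end{equation}

We shall use the following known facts. Parts (a)--(d) are due to Kac, Feigin and Fuchs; see \cite{FF90,IK}, and also \cite{Kent} for (d). Part (e) was proposed by Zamolodchikov \cite{Zam2} and proved by Yanagida \cite{Yan}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] For $m,n>0$ there is $\sigma_{m,n}=L_{-1}^{mn}+\cdots\in U(\Vir_-)$, with coefficients in $\C[t^{\pm1}]$, such that $\sigma_{m,n}v$ is a singular vector in $V(c,h_{m,n})$. Every singular vector of level $N$ in a Verma module has a nonzero coefficient at $L_{-1}^Nv$. The determinant of the contravariant form on level $N$ of $V(c,w)$ is a nonzero constant times $\prod_{mn\le N}(w-h_{m,n})^{\mathrm{p}(N-mn)}$, where $\mathrm{p}$ is the partition function.
\item[(b)] $[V(c,w):L(c,w')]$ equals $1$ if $w\preceq w'$, and $0$ otherwise.
\item[(c)] If $V(c,h)$ is reducible, its maximal submodule is generated by $\sigma_{r_1,s_1}v$ and $\sigma_{r_2,s_2}v$.
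\item[(d)] $\gamma_{h_{m,n},z}(\sigma_{m,n})=P_{m,n}(z)$.
\item[(e)] In $V(c,w)$ one has $\langle\sigma_{m,n}v,\sigma_{m,n}v\rangle=N_{m,n}(w-h_{m,n})+O((w-h_{m,n})^2)$, where
\[
N_{m,n}=\pm2t^{1-2mn}\prod(it-j),
\]
the product being over $-m<i\le m$, $-n<j\le n$, $(i,j)\neq(0,0),(m,n)$.
\end{enumerate}
\end{theorem}

\section{Composition factors of $V'_{\alpha,\beta}\otimes L(c,h)$}

If $V(c,h)$ is irreducible, the tensor product is an induced module and has an infinite filtration by Verma modules, one for each weight of $V'_{\alpha,\beta}$. From now on we assume that $V(c,h)$ is reducible. Our starting point is the following result.

\begin{theorem}[\cite{CGZ}]\label{cgz}
The module $V'_{\alpha,\beta}\otimes L(c,h)$ has a smallest nonzero submodule $W$. For every $\Delta_0\in h-\alpha-\beta+\Z$ with sufficiently small real part, $W$ is generated by the weight spaces of weights $\Delta_0-1,\Delta_0-2,\dots$
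\end{theorem}

It remains to describe
\[
Q=\bigl(V_{\alpha,\beta}\otimes L(c,h)\bigr)/W.
\]
When $\alpha\in\Z$ and $\beta=1$, the module $(V'_{\alpha,\beta}\otimes L(c,h))/W$ is the kernel of a surjection $Q\to L(c,h)$, so one copy of $L(c,h)$ must be removed from the list below. In all other cases it equals $Q$.

Write $P_1=P_{r_1,s_1}$ and $P_2=P_{r_2,s_2}$, and let
\[
\Gamma_\nu=\{\lambda+it-j: i\in I_{r_\nu},\ j\in I_{s_\nu}\}\quad(\nu=1,2),\qquad\Gamma=\Gamma_1\cap\Gamma_2 .
\]
Consider the functions
\[
\eta(\xi)=\sin\pi\xi,\qquad\eta'(\xi)=\sin(\pi\xi/t).
\]
For a finite set $\Xi\subset\C$, let $\cP_d$ be the space of functions on $\Xi$ given by polynomials of degree at most $d$ in $\xi,\eta,\eta'$, with $\cP_{-1}=0$. Define
\[
\mu(\Xi)=\sum_{d\geq0}\dim\cP_d/(\cP_{d-1}+\xi\cP_{d-1}).
\]

\begin{theorem}\label{main}
Let $\Delta\in h-\alpha-\beta+\Z$.
\begin{enumerate}
\item[(i)] If $L(c,\Delta)$ is a minimal model, then $[Q:L(c,\Delta)]$ equals $1$ when $P_1(\Delta)=P_2(\Delta)=0$, and $0$ otherwise.
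\item[(ii)] In all other cases
\[
[Q:L(c,\Delta)]=\mu(\Xi_\Delta),\qquad\text{where }\ \Xi_\Delta=\{\xi\in\Gamma:H(\xi)\preceq\Delta\}.
\]
This number is positive if and only if $\Xi_\Delta\neq\emptyset$, and it is at most $4$.
\end{enumerate}
\end{theorem}

The last sentence follows from the formula. Indeed, $\cos\pi\xi$ and $\cos(\pi\xi/t)$ depend only on $H(\xi)$, and each takes equal values at $mt-n$ and $mt+n$. Hence $\eta^2$ and $\eta'^2$ are constant on $\Xi_\Delta$. The quotients defining $\mu(\Xi_\Delta)$ are therefore spanned by $1$ for $d=0$, by $\eta,\eta'$ for $d=1$ and by $\eta\eta'$ for $d=2$, and they vanish for $d>2$.

The proof of the formula occupies the rest of this section.

\subsection{Deformation}

Fix $\Delta$. Take $\Delta_0$ as in Theorem \ref{cgz}, so low that $\Lambda=\Delta_0+\Z_{\ge0}$ contains every number in $\Delta_0+\Z$ which equals $\Delta$, $h$, or a root of $P_1P_2$. We compare elements of $\Lambda$ as we compare integers. A subset $\Omega\subseteq\Lambda$ is \emph{closed} if $w\in\Omega$, $w'\in\Lambda$ and $w'\preceq w$ imply $w'\in\Omega$. An example is the finite set $\Omega_w=\{w'\in\Lambda:w'\preceq w\}$.

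Let $(r,s)$ be one of the two pairs, and let $P=P_{r,s}$. Put
\[
\cO=\C[[\delta]],\qquad R=\C[[\tau,\delta]],\qquad S=\C[[\tau,\delta,\eps]].
\]
A tilde means that a quantity is computed from $\tilde t=t+\tau$ and $\tilde\lambda=\lambda+\delta$. Set $\tilde h=\tilde h_{r,s}$, and define $\tilde\alpha$ by $\tilde h-\tilde\alpha-\tilde\beta=h-\alpha-\beta+\eps$.

Working over $S$, let $F$ be the quotient of $V_{\tilde\alpha,\tilde\beta}\otimes V(\tilde c,\tilde h)$ by the submodule generated by the weight spaces of weights $w+\eps$, $w\notin\Lambda$. The tensor product is induced from the span of the vectors $v_m\otimes v$. So $F$ is free over $U_S=U(\Vir_-)\otimes S$ on their images $b_w$, $w\in\Lambda$, where $b_w$ has weight $w+\eps$, and
\begin{equation}\label{act}
L_nb_w=(w+\eps-\tilde h-n\tilde\beta)\,b_{w-n}\qquad(n>0).
\end{equation}
Here $b_w=0$ for $w\notin\Lambda$. Define $F'$ and $b'_w$ in the same way from $V(\tilde c,\tilde h+rs)$. The constructions and lemmas of this subsection apply to $F'$ as well, with $\tilde h+rs$ in place of $\tilde h$.

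The singular vector induces a homomorphism $\sigma:F'\to F$. Modulo $\Vir_-F$ we have $x\otimes L_{-n}y\equiv-L_{-n}x\otimes y$, so Theorem \ref{known}(d) gives
\begin{equation}\label{diag}
\sigma b'_w\equiv\gamma_{\tilde h,w+\eps}(\tilde\sigma_{r,s})\,b_w=\tilde P(w+\eps)\,b_w\pmod{\Vir_-F}.
\end{equation}

Over the fraction field of $S$, the module $V(\tilde c,w+\eps)$ is irreducible, hence isomorphic to its contragredient. Homomorphisms from $F$ to it correspond to linear forms on the weight $w+\eps$ part of $F/\Vir_-F$, which has rank one. So there is a unique homomorphism $\Phi_w:F\to V(\tilde c,w+\eps)$ with $\Phi_w(b_w)=v$. By uniqueness and \eqref{diag},
\begin{equation}\label{phisigma}
\Phi_w\circ\sigma=\tilde P(w+\eps)\,\Phi'_w .
\end{equation}
The elements $\rho_{m,n}=\eps+h_{m,n}-\tilde h_{m,n}$, $m,n>0$, are pairwise non-associate primes of $S$.

\begin{lemma}\label{poles}
For $z\in F$, the vector $\Phi_w(z)$ has at most simple poles along the $\rho_{m,n}$ with $h_{m,n}=w$, and no other poles. If $h_{m,n}=w$ and $\Phi_{w+mn}(z)=uv$, where $u$ lies in the enveloping algebra of $\Vir_-$, then
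\[
\rho_{m,n}\Phi_w(z)\equiv\frac{\tilde P_{m,n}(\tilde h)}{\tilde N_{m,n}}\;u\,\tilde\sigma_{m,n}v\pmod{\rho_{m,n}}.
\]
\end{lemma}

\begin{proof}
The products of $\Phi_w(z)$ with the PBW basis vectors lie in $S$, so all poles come from inverse Gram matrices. Let $\rho=\rho_{m,n}$. The Gram determinant on level $N$ has order $\mathrm{p}(N-mn)$ at $\rho$. Modulo $\rho$, the radical contains the submodule generated by $\tilde\sigma_{m,n}v$, whose dimension on that level is the same number. Hence this submodule is the whole radical, and the inverse matrix has a simple pole.

It follows that $\rho\Phi_w$ reduces modulo $\rho$ to a homomorphism from $F$ into the radical, which is an irreducible Verma module. This homomorphism is therefore a multiple of the reduction of $\Phi_{w+mn}$. To find the factor, write $\rho\Phi_w(b_{w+mn})=x\,\tilde\sigma_{m,n}v+\rho y$ with $x,y$ regular at $\rho$. Take the product with $\tilde\sigma_{m,n}v$, divide by $\rho$ and reduce. By \eqref{act} and Theorem \ref{known}(d), the left side gives $\gamma_{\tilde h_{m,n},\tilde h}(\tilde\sigma_{m,n})=\tilde P_{m,n}(\tilde h)$. By Theorem \ref{known}(e), the right side gives $x\tilde N_{m,n}$.
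\end{proof}

\begin{lemma}\label{basis}
There are weight vectors $b^\circ_w\in b_w+\sum_{w'<w}U_Sb_{w'}$ such that $\Phi_{w'}(b^\circ_w)=0$ unless $w'\preceq w$. For every closed $\Omega$,
\[
F^\Omega:=\bigoplus_{w\in\Omega}U_Sb^\circ_w=\bigcap_{w\in\Lambda\setminus\Omega}\ker\Phi_w .
\]
In particular $F^\Omega$ is a submodule, and $\sigma(F'^\Omega)\subseteq F^\Omega$.
\end{lemma}

\begin{proof}
Start with $z=b_w$. Let $w'$ be the largest weight with $w'\not\preceq w$ and $\Phi_{w'}(z)\neq0$. Then $w'<w$. If $h_{m,n}=w'$, then $w'+mn\not\preceq w$, so $\Phi_{w'+mn}(z)=0$. By Lemma \ref{poles}, $\Phi_{w'}(z)$ has no poles, so it equals $uv$ with $u\in U_S$. Replacing $z$ by $z-ub_{w'}$ lowers $w'$. After finitely many steps we obtain $b_w^\circ$.

The inclusion $\subseteq$ is clear. Conversely, let $z=\sum u_wb^\circ_w$, and let $w$ be the largest weight outside $\Omega$ with $u_w\neq0$. Then $\Phi_w(z)=u_wv\neq0$. The last claim follows from \eqref{phisigma}.
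\end{proof}

Let $\chi$ be the character of $U(\Vir_-)$ with $\chi(L_{-1})=1$ and $\chi(L_{-n})=0$ for $n>1$. Put $\cC=F/(\ker\chi)F$. This is a free $S$-module on the $b_w^\circ$, and we let $\cC^\Omega$ be the span of those with $w\in\Omega$. If $f\in\cC$ is the class of $z$ and $\Phi_w(z)=uv$, set $f_w=\chi(u)$.

In this way $\cC^\Omega$ is identified with the set of finitely supported families $(f_w)_{w\in\Omega}$ which have only the poles allowed by Lemma \ref{poles} and satisfy
\begin{equation}\label{glue}
\rho_{m,n}f_w\equiv\frac{\tilde P_{m,n}(\tilde h)}{\tilde N_{m,n}}\,f_{w+mn}\pmod{\rho_{m,n}}\qquad(w=h_{m,n}),
\end{equation}
where components outside $\Omega$ are zero. Indeed, the last nonzero component of such a family lies in $S$, and it can be removed by subtracting a multiple of some $b^\circ_w$.

The functions $\cos\pi\xi$ and $\cos(\pi\xi/\tilde t)$ are entire functions of $\tilde H(\xi)$. Evaluating either of them at $\tilde H(\xi)=w+\eps$ gives elements of $S$ indexed by $w$. Those with indices $h_{m,n}$ and $h_{m,n}+mn$ agree modulo $\rho_{m,n}$. By \eqref{glue}, componentwise multiplication by these elements preserves $\cC^\Omega$. We call the two resulting maps the \emph{cosine operators}. They commute with $\sigma$ by \eqref{phisigma}.

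No $\rho_{m,n}$ vanishes at $\tau=0$, so the maps $\Phi_w$ and the description of $F^\Omega$ in Lemma \ref{basis} can be specialized there. Hence the specializations of $F^\Omega$ and $\cC^\Omega$ at $\tau=0$ do not depend on the pair $(r,s)$. Denote the latter by $\cC_0^\Omega$, and let $M_1^\Omega,M_2^\Omega\subseteq\cC_0^\Omega$ be the images of $\sigma$ for the two pairs. Put
\[
\cF_i^\Omega=\cC_0^\Omega/M_i^\Omega,\qquad
E^\Omega=\cC_0^\Omega/\bigl(M_1^\Omega+M_2^\Omega+(\delta,\eps)\cC_0^\Omega\bigr).
\]
The map $\sigma$ is triangular in the bases of Lemma \ref{basis}, with diagonal given by \eqref{diag}. Therefore
\begin{equation}\label{span}
E^\Omega\text{ is spanned by the }b_w^\circ\text{ with }w\in\Omega\text{ and }P_1(w)=P_2(w)=0.
\end{equation}

\begin{proposition}\label{mult}
$[Q:L(c,\Delta)]=\dim E^{\Omega_\Delta}$.
\end{proposition}

\begin{proof}
Let $\Omega=\Omega_\Delta$, and let a bar denote specialization at $\tau=\delta=\eps=0$. By Theorems \ref{known}(c) and \ref{cgz}, $Q$ is the cokernel of the map $\bar F'_1\oplus\bar F'_2\to\bar F$ given by the two singular vectors. The module $\bar F/\bar F^\Omega$ is filtered by Verma modules with highest weights outside $\Omega$, so $L(c,\Delta)$ does not occur in it. The same holds for $\bar F_1'$ and $\bar F'_2$. We may thus replace $Q$ by the cokernel of
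\[
\varphi:G=\bar F_1'^\Omega\oplus\bar F_2'^\Omega\longrightarrow\bar F^\Omega .
\]

The modules $G$ and $\bar F^\Omega$ have Verma flags of lengths $2|\Omega|$ and $|\Omega|$, and $L(c,\Delta)$ occurs once in each layer. Let $M$ be a submodule of either of them, and let $\chi(M)$ be its image in the $\chi$-coinvariants of the ambient module. If $M$ induces a nonzero submodule in a layer, that submodule contains a singular vector. By Theorem \ref{known}(a), $\chi$ does not vanish on it. Lifts of these vectors, one for each such layer, have independent images in $\chi(M)$. Hence $[M:L(c,\Delta)]\le\dim\chi(M)$, and
\begin{align*}
2|\Omega|&=[\ker\varphi:L(c,\Delta)]+[\operatorname{im}\varphi:L(c,\Delta)]\\
&\le\dim\chi(\ker\varphi)+\dim\chi(\operatorname{im}\varphi)\le2|\Omega|.
\end{align*}
The last step is the rank--nullity theorem for the map induced by $\varphi$ on coinvariants. So $[\operatorname{im}\varphi:L(c,\Delta)]$ is the rank of this map, whose cokernel is $E^\Omega$.
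\end{proof}

\subsection{The quotient by one singular vector}\label{one}

In this subsection $\lambda=at-b$ with $a,b\in\Z$, and $(r,s)=(r_1,s_1)$. The substitution $t\mapsto1/t$, $\xi\mapsto-\xi/t$ preserves $H$. It exchanges the two pairs, the two coordinates used below, and (up to sign) $\eta$ and $\eta'$. So all results have counterparts for the second pair.

The map $(x,y)\mapsto xt-y$ is a bijection from $(a+I_r)\times(b+I_s)$ onto $\Gamma_1$, because $s\le|q|$ when $t\in\Q$. Fix a point $(x_*,y_*)$ of this set, and put
\[
X=\pm x_*+2p\Z,\qquad Y=\pm y_*+2q\Z,\qquad\cB=\Lambda\cap\{h_{x,y}:x\in X,\ y\in Y\}.
\]
The set $X$ consists of one or two cosets of $2p\Z$, which we call \emph{classes}, and similarly for $Y$. A finite subset of $X$ is \emph{balanced} if it has equally many points in each class.

If $xt-y=mt-n$, then $(x,y)=(m,n)+\kappa$ with $\kappa\in\Z(p,q)$. For $(x,y)\in X\times Y$, the points
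\begin{equation}\label{refl}
(-m,n)+\kappa,\qquad(m,-n)+\kappa
\end{equation}
lie in $X\times Y$ and have weight $h_{x,y}+mn$. Hence $\cB$ contains every element of $\Lambda$ that is $\preceq$-comparable with one of its elements. Also, two lattice points which are congruent modulo $2$ and have equal weights agree up to sign and translation by $2\Z(p,q)$. So the $\xi\in\Gamma_1$ with $H(\xi)\in\cB$ correspond to the points of
\[
A\times B,\qquad A=X\cap(a-r,a+r),\quad B=Y\cap(b-s,b+s).
\]
We call these points \emph{cells}, and identify them with the numbers $\xi$. The set $B$ has at most one point in each class.

On the cells, $\eta=\pm\sin(\pi xt)$ and $\eta'=\pm\sin(\pi y/t)$ with constant signs. Thus $\eta=0$ if $X$ has one class, and otherwise $\eta$ takes opposite nonzero values on the two classes. The same holds for $\eta'$ and $Y$. It follows that $y\in\cP_1$, and hence $x\in\cP_1$.

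Let $\Omega\subseteq\cB$ be closed. The \emph{cells of $\Omega$} are those with weight in $\Omega$. For such a cell $\xi=\lambda+it-j$ and $f\in\cC^\Omega$, let $\tilde\xi=\tilde\lambda+i\tilde t-j$, and let $f(\xi)$ be the result of substituting $\eps=\tilde H(\tilde\xi)-H(\xi)$ in $f_{H(\xi)}$. When $h_{m,n}=H(\xi)$, this substitution sends $\rho_{m,n}$ to $\varpi_{m,n}\varpi_{-m,-n}/4\tilde t$, where
\[
\varpi_{m,n}=\tilde\xi-m\tilde t+n .
\]
So $f(\xi)$ is a well defined element of the fraction field of $R$. The element $\varpi_{m,n}$ is a unit unless $mt-n=\xi$, in which case it equals $\delta+(i-m)\tau$.

An \emph{arrow} from $\xi$ is a pair $(m,n)\in\Z^2$ with $mn>0$ and $mt-n=\xi$, such that at least one of the points \eqref{refl} is a cell of $\Omega$. Such a cell is called a \emph{target} of the arrow. Let $d_\Omega(\xi)$ be the number of arrows from $\xi$.

\begin{lemma}\label{arrows}
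For $f\in\cC^\Omega$ we have $f(\xi)\prod\varpi_{m,n}\in R$, where the product is over the arrows from $\xi$. For an arrow $(m,n)$ with target $\xi'$,
\[
\varpi_{m,n}f(\xi)\equiv Kf(\xi')\pmod{\varpi_{m,n}},\qquad
K=\frac{2\tilde t\,\tilde P_{|m|,|n|}(\tilde h)}{(m\tilde t-n)\tilde N_{|m|,|n|}}\bmod\varpi_{m,n}.
\]
Here $K\in\C((\tau))$.
\end{lemma}

\begin{proof}
Let $mn>0$ and $mt-n=\xi$. We may translate $(a,b)$ by $\Z(p,q)$ and change the sign of $\tilde\lambda$. So assume that $\xi$ is the point $(m,n)$ and that $m,n>0$. The pole of $f(\xi)$ along $\varpi_{m,n}$ is at most simple. Its residue is obtained by specializing \eqref{glue}. This is allowed because, modulo $\rho_{m,n}$, all other denominators are nonzero elements of $\C[[\tau]]$. For an arrow we get the stated congruence.

It remains to show that the residue vanishes when $(m,n)$ is not an arrow. This is clear if $H(\xi)+mn\notin\Omega$. Otherwise neither $(-m,n)$ nor $(m,-n)$ is a cell, which means that $(a-r,b-s)\in I_m\times I_n$. Modulo $\varpi_{m,n}$ we have $\tilde\lambda=a\tilde t-b$, so
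\begin{equation}\label{corners}
\tilde P_{m,n}(\tilde h)\equiv(4\tilde t)^{-mn}\prod_{\pm}\ \prod_{i\in I_m,\,j\in I_n}\bigl((a\pm r-i)\tilde t-(b\pm s-j)\bigr).
\end{equation}
One of these factors is zero.
\end{proof}

Call a closed set $\Omega\subseteq\cB$ \emph{suitable} in either of the following cases.
\begin{enumerate}
\item[(S1)] $\Omega=\cB$, and either $t\notin\Q$ or $A$ is balanced.
\item[(S2)] $t\in\Q$, both $X$ and $Y$ have two classes, and $|B|=1$. Moreover, if the cells of $\Omega$ are $A^\Omega\times B$, then $A^\Omega$ is balanced when $t>0$, and $A\setminus A^\Omega$ is balanced when $t<0$.
\end{enumerate}
In case (S1) we put $A^\Omega=A$.

\begin{lemma}\label{count}
If $\Omega$ is suitable, then $\ord_\tau K=d_\Omega(\xi')-d_\Omega(\xi)+1$ in Lemma \ref{arrows}.
\end{lemma}

\begin{proof}
Normalize as in the preceding proof. Since $(m,n)$ is an arrow, no factor of \eqref{corners} is identically zero. If $t\notin\Q$, then $K$ is a unit, $d_\Omega(\xi)=1$ and $d_\Omega(\xi')=0$.

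Let $t\in\Q$. Put $\nu=1+\ord_\tau\bigl((m\tilde t-n)\tilde N_{m,n}\bigr)$, and let $o$ be the order of \eqref{corners}. We must show that
\begin{equation}\label{goal}
d_\Omega(\xi)-d_\Omega(\xi')=\nu-o .
\end{equation}
By Theorem \ref{known}(e), $\nu$ is the number of integers $j$ with $-m<jp\le m$ and $-n<jq\le n$. By \eqref{corners} and parity, $o$ counts the translates of $(a+r,b+s)$ and of $(a-r,b-s)$ by $2\Z(p,q)$ which lie in $(-m,m)\times(-n,n)$.

Divide the first coordinate by $p$ and the second by $q$. The rectangle $(a-r,a+r)\times(b-s,b+s)$ becomes $(x_-,x_+)\times(y_-,y_+)$, and the side containing $B$ has length at most $2$. The two corners above become $(x_\pm,y_\pm)$ if $t>0$, and $(x_\pm,y_\mp)$ if $t<0$. For a cell $(x,y)$, the number $d(x,y):=d_\cB(x,y)$ counts the integers $j$ with $t(x-j)(y-j)>0$ in the union of the intervals
\begin{equation}\label{ints}
\Bigl(\frac{x+x_-}2,\frac{x+x_+}2\Bigr)\ni x,\qquad\Bigl(\frac{y+y_-}2,\frac{y+y_+}2\Bigr)\ni y .
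\end{equation}
By parity, their endpoints are not integers.

These descriptions are invariant under exchanging the coordinates and under changing both signs. So we may assume that $\{\xi,\xi'\}=\{(\pm x,y)\}$ with $x,y>0$, where now either side of the rectangle may be the one containing $B$. Put
\[
J_\pm=\{j\in\Z:|2j-x_\pm|<x\}.
\]
Since $x_-<-x$ and $x<x_+$, the elements of $J_+$ are positive and those of $J_-$ are negative. We write $\#[u,u']$ and $\#(u,u')$ for the number of integers in the closed and the open segment with endpoints $u,u'$, taken in either order.

\medskip\noindent\fbox{$t<0$}
Here $\xi=(-x,y)$, $\xi'=(x,y)$ and $\nu=\#(-x,y)-\#(x,y)$. The corner $(x_-,y_+)$ contributes nothing to $o$, because $2j<0<y_+-y$ for $j\in J_-$. For the other corner, the condition $2j>y_--y$ is automatic on $J_+$. Thus
\[
o=|\{j\in J_+:2j<y_-+y\}|.
\]
Now $d(\pm x,y)$ equals $\#(\pm x,y)$ minus the number of integers in the gap between the intervals \eqref{ints}. These are the $j$ with $x_+\pm x<2j<y_-+y$. Subtracting, we get $d(\xi)-d(\xi')=\nu-o$.

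\medskip\noindent\fbox{$t>0$}
Here $\xi=(x,y)$, $\xi'=(-x,y)$, $\nu=\#[-x,y]-\#[x,y]$, and
\[
o=|\{j\in J_+:|2j-y_+|<y\}|+|\{j\in J_-:|2j-y_-|<y\}|.
\]
Now $d(\pm x,y)$ is the number of integers in the convex hull of the intervals \eqref{ints}, minus $\#[\pm x,y]$. Comparing the two hulls gives
\begin{align*}
d(\xi)-d(\xi')&=\nu+|\{j\in J_+:2j>y_++y\}|-|\{j\in J_-:2j<y_-+y\}|\\
&=\nu-o+D,
\end{align*}
where
\[
D=|\{j\in J_+:2j>y_+-y\}|-|\{j\in J_-:2j<y_--y\}|.
\]
If the first side contains $B$, then $x_+-x_-\le2$, so $J_\pm=\emptyset$ and $D=0$. Otherwise $y_+-y_-\le2$, so
\[
D=|J_+|-|J_-|=|A\cap(-x+2\Z)|-|A\cap(x+2\Z)| .
\]

\medskip
In case (S1), these computations prove \eqref{goal}. In case (S2), the cells $\xi$ and $\xi'$ differ in the coordinate belonging to $A$. For $Z\subseteq A$, let $D(Z)$ be the number of points of $Z$ in the class of $\xi'$ minus the number in the class of $\xi$. Any two cells of opposite classes are joined by exactly one arrow of $\cB$, and cells of the same class are not joined. Since $\Omega$ is closed, an arrow joining $A^\Omega$ and $A\setminus A^\Omega$ starts in $A^\Omega$. Hence
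\[
d_\Omega(\xi)-d_\Omega(\xi')=d(\xi)-d(\xi')-D(A\setminus A^\Omega).
\]
The right side is $\nu-o+D(A^\Omega)$ if $t>0$, and $\nu-o-D(A\setminus A^\Omega)$ if $t<0$. By (S2), both equal $\nu-o$.
\end{proof}

For a finite set $\Xi\subset\C$, let $\cZ(\Xi)$ be the $\cO$-algebra of functions $\Xi\to\cO$ generated by $\delta\xi$, $\delta\eta$ and $\delta\eta'$. It is a local ring if $\Xi\ne\emptyset$, and $\cZ(\Xi)/(\delta)=\bigoplus_d\cP_d/\cP_{d-1}$. Therefore
\begin{equation}\label{mu}
\mu(\Xi)=\dim\cZ(\Xi)/(\delta,\delta\xi).
\end{equation}

\begin{proposition}\label{cyclic}
Let $\Omega\subseteq\cB$ be closed, with set of cells $\Xi$. Evaluation at the cells, with $\tau=0$, embeds $\cF_1^\Omega$ in $\C((\delta))^\Xi$ as an $\cO$-lattice stable under $\cZ(\Xi)$. If $\Omega$ is suitable, then $\cF_1^\Omega$ is a free $\cZ(\Xi)$-module of rank one.
\end{proposition}

\begin{proof}
By \eqref{phisigma}, evaluation kills $M_1^\Omega$. By triangularity of $\sigma$, the module $\cF_1^\Omega$ has the $\cO$-basis
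\begin{equation}\label{obasis}
\eps^jb_w^\circ,\qquad w\in\Omega,\quad0\le j<|\{\xi\in\Xi:H(\xi)=w\}| .
\end{equation}
At the cell $\xi$, the element $\eps$ takes the value $(2\xi\delta+\delta^2)/4t$. So the evaluation matrix is block triangular, with Vandermonde blocks of size at most two. Its determinant is nonzero, and its order in $\delta$ is the number $n_0$ of two-element sets $\{\xi,-\xi\}\subseteq\Xi$.

The cosine operators act at $\xi$ by $\cos\pi(\xi+\delta)$ and $\cos(\pi(\xi+\delta)/t)$. Since $\cos\pi\xi$ and $\cos(\pi\xi/t)$ are constant on $\Xi$, these two operators and $\eps$ generate $\cZ(\Xi)$ over $\cO$. This proves the first claim.

Let $\Omega$ be suitable. If $d_\Omega(\xi)=0$, evaluation at $\xi$ maps $\cC^\Omega$ to $R$ and sends $b^\circ_{H(\xi)}$ to $1$. So we can choose $\phi\in\cC^\Omega$ whose values at all such cells are units. We claim that
\[
g(\xi)=\phi(\xi)\prod_{\text{arrows from }\xi}\varpi_{m,n}\in R
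\]
is a unit for every $\xi\in\Xi$. Use downward induction on the weight. If $\xi$ has an arrow $(m,n)$ with target $\xi'$, then $\phi(\xi')$ modulo $\varpi_{m,n}$ has order $-d_\Omega(\xi')$ in $\tau$. By Lemmas \ref{arrows} and \ref{count}, the order of $g(\xi)$ modulo $\varpi_{m,n}$ is
\[
(d_\Omega(\xi)-1)+\ord_\tau K-d_\Omega(\xi')=0 .
\]
This proves the claim. Consequently $\ord_\delta\phi(\xi)=-d_\Omega(\xi)$ at $\tau=0$.

We have $\Xi=A^\Omega\times B$. Let $e_A$ be the number of two-element sets $\{x,x'\}\subseteq A^\Omega$ with $x+x'\in2p\Z$, and let $e_B=|B|-1$ be the analogous number for $B$. Then
\begin{equation}\label{edges}
n_0+\sum_{\xi\in\Xi}d_\Omega(\xi)=|B|\,e_A+|A^\Omega|\,e_B .
\end{equation}
To see this, fix $\kappa$ and intersect $\Xi$ with an orbit of the two reflections \eqref{refl}. A nonempty intersection has one, two or four points, and contributes $0$, $1$ or $4$ to the right side. Two points give either one arrow (if $mn\ne0$) or one set $\{\xi,-\xi\}$ (if $mn=0$). Four points give two arrows and two such sets. Summing over the orbits and over $\kappa$ yields \eqref{edges}.

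If $X$ has one class, the monomials $x^j$, $0\le j<|A^\Omega|$, form a basis of the functions on $A^\Omega$. Otherwise $A^\Omega$ has $n$ and $n'$ points in the two classes, with $n\le n'\le n+1$, and the monomials $x^j$ ($0\le j<n'$) and $\eta x^j$ ($0\le j<n$) form a basis. In both cases the degrees add up to $e_A$. Multiplying by $y^j$, $0\le j<|B|$, we get a basis of the functions on $\Xi$. It consists of monomials $u\in\cP_{\deg u}$ whose degrees add up to the right side of \eqref{edges}.

The vectors $\delta^{\deg u}u\phi$ lie in $\cZ(\Xi)\phi\subseteq\cF_1^\Omega$. By \eqref{edges}, their determinant has order $n_0$, the same as that of the basis \eqref{obasis}. Hence they span $\cF_1^\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\Omega=\Omega_\Delta$ and $E=E^\Omega$. By Proposition \ref{mult}, we have to find $\dim E$. If $\Omega=\{\Delta\}$, then $E=\C/(P_1(\Delta),P_2(\Delta))$. This proves (i).

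We turn to (ii). If $P_1$ or $P_2$ has no root in $\Omega$, then $E=0$ by \eqref{span}, and $\Xi_\Delta=\emptyset$. So suppose that both have roots in $\Omega$.

Let $\lambda\notin\Z t+\Z$. Then no root has the form $h_{m,n}$ with $m,n\in\Z$, so $\Omega=\{\Delta\}$. By \eqref{k}, the sum of two elements of $\Gamma_1\cup\Gamma_2$ lies in $2(\lambda+\Z t+\Z)$ and cannot vanish. Thus $H$ is injective on $\Gamma_1\cup\Gamma_2$, and $\dim E=|\Xi_\Delta|=\mu(\Xi_\Delta)$.

Now let $\lambda=at-b$ with $a,b\in\Z$. Choose $(x_*,y_*)$ with weight in $\Omega$, so that $\Omega\subseteq\cB$. Let $A_1\times B_1$ be the cells of the first pair. For $t\in\Q$, we describe the cells $A_2\times B_2$ of the second pair by using $(a,b)-k(p,q)$ in place of $(a,b)$. By \eqref{k}, they are the points of the same set $X\times Y$ in the rectangle
\begin{align*}
&(a+r_1-2kp,\,a-r_1)\times(b+s_1-2kq,\,b-s_1)&&\text{if }t>0,\\
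&(a-r_1,\,a+r_1-2kp)\times(b-s_1,\,b+s_1-2kq)&&\text{if }t<0.
\end{align*}
All four sets are nonempty, and $A_2$ and $B_1$ have at most one point in each class. If $(x,y)\in A_1\times B_1$ and $x-2jp\in A_2$, then $1\le j\le k-1$ when $t>0$, and $0\le j\le k$ when $t<0$. In both cases $y-2jq\in B_2$. Therefore
\begin{equation}\label{common}
(x,y)\in A_1\times B_1\text{ belongs to }\Gamma\iff A_2\text{ meets the class of }x .
\end{equation}

\medskip\noindent\textbf{Case 1.} \emph{Either $t\notin\Q$, or $A_2$ meets every class of $X$, or $B_1$ meets every class of $Y$.}

By symmetry we may ignore the third possibility. Then all cells of the first pair lie in $\Gamma$. By \eqref{phisigma}, $M_2^\Omega$ vanishes at these cells, so $E=\cF_1^\Omega/(\delta,\eps)\cF_1^\Omega$. If $t\in\Q$, the set $A_1$ has $k-\operatorname{sgn}(t)$ points in each class. So $\cB$ is suitable, and $\cF_1^\cB\cong\cZ:=\cZ(A_1\times B_1)$ by Proposition \ref{cyclic}. By \eqref{obasis}, $\cF_1^\Omega$ is an $\cO$-direct summand of $\cF_1^\cB$ of rank $|\Xi_\Delta|$. It is supported on $\Xi_\Delta$, so it corresponds to the ideal $\mathcal I$ of all elements of $\cZ$ supported on $\Xi_\Delta$.

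The set of cells is a product of finite sets, with coordinates $\theta$ which together with $1$ span $\cP_1$. If $t\notin\Q$ or $X$ has one class, take the coordinates $x,y$. Otherwise split $A_1$ into pairs of consecutive points, and take $\eta$, $y$ and the midpoint of the pair containing $x$. Thus $\cZ$ is the tensor product of the algebras $\cO[\delta\theta]$. Each of them is the quotient of a polynomial ring by a monic polynomial, and so is isomorphic to its $\cO$-dual as a module over itself. Hence $\cZ\cong\operatorname{Hom}_\cO(\cZ,\cO)$ as $\cZ$-modules.

This isomorphism preserves supports, so $\mathcal I\cong\operatorname{Hom}_\cO(\cZ(\Xi_\Delta),\cO)$. Therefore $\mathcal I/\delta\mathcal I$ is dual to $\cZ(\Xi_\Delta)/(\delta)$, on which $\eps$ acts as $\delta\xi/2t$. An operator on a finite-dimensional space and its transpose have the same corank. By \eqref{mu}, $\dim E=\mu(\Xi_\Delta)$.

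\medskip\noindent\textbf{Case 2.} \emph{$t\in\Q$, both $X$ and $Y$ have two classes, and $|A_2|=|B_1|=1$.}

By \eqref{common}, $\eta$ and $\eta'$ are constant on $\Xi_\Delta$. So we must show that $\dim E=1$ if $\Xi_\Delta\neq\emptyset$, and that $E=0$ otherwise. Evaluation at a point of $\Xi_\Delta$ is a nonzero map which kills $M_1^\Omega+M_2^\Omega$. By Nakayama's lemma, $E\neq0$ if $\Xi_\Delta\ne\emptyset$. Only the upper bounds remain.

Since $|B_1|=|A_2|=1$, one cosine operator acts on $\cF_1^\Omega$ by an element of $\cO$, and the other does so on $\cF_2^\Omega$. Hence both act on $E$ by scalars. It follows that $E$ is a quotient of
\[
E_i=\cF_i^\Omega/\mathfrak m_i\cF_i^\Omega\qquad(i=1,2),
\]
where $\mathfrak m_i$ is the maximal ideal of the algebra $\cZ$ acting on $\cF_i^\Omega$. Together with \eqref{span} and Proposition \ref{cyclic}, this gives the following.
\begin{enumerate}
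\item[($*$)] If a suitable set $\Omega'\subseteq\Omega$ contains all common roots of $P_1$ and $P_2$ in $\Omega$, then $\dim E\le1$.
\end{enumerate}

Let $x_n$ be the point of $X$ between $np$ and $(n+1)p$, and $y_n$ the point of $Y$ between $nq$ and $(n+1)q$. Write $A_2=\{x_i\}$ and $B_1=\{y_j\}$, and put
\[
\xi_l=x_{j+l}t-y_j,\qquad w_l=H(\xi_l)\qquad(l\in\Z).
\]
The $w_l$ are distinct, and they are all the weights of $X\times Y$. The reflections \eqref{refl} join $w_l$ and $w_{l'}$ exactly when $l+l'$ is odd. We obtain the usual braid order: $w_l\prec w_{l'}$ if and only if $|l|<|l'|$ when $t>0$, and if and only if $|l|>|l'|$ when $t<0$. For $t>0$, $L(c,w_0)$ is a minimal model.

The cells of the two pairs are $(x_{j+l},y_j)$ and $(x_i,y_{i-l})$, where $l$ runs through one and the same interval $[e,e']$, with $e'-e$ even. Call $l$ \emph{good} if $l\equiv i-j\pmod2$, and \emph{bad} otherwise. The endpoints $e,e'$ are bad if $t>0$, and good if $t<0$. The cell $(x_i,y_{i-l})$ represents the number $\xi_l$ if $l$ is good, and $-\xi_{-l}$ if $l$ is bad. Replacing $l$ by $-l$ if necessary, assume that $|e|\le e'$. Then the cells in $\Gamma$ are the $\xi_l$ with $l\in[e,e']$ good. The common roots in $\cB$ are their weights, together with the $w_l$ for which $l$ is bad and $|l|\le-e$. Write $\Delta=w_N$.

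\medskip\noindent\fbox{$t<0$}
Suppose $|N|\le-e$. The cells outside $\Omega$ have $2|N|$ consecutive indices, so $\Omega$ is suitable and ($*$) applies. Moreover $\Xi_\Delta$ contains $\xi_e$ or $\xi_{e'}$.

Suppose $|N|>-e$. Then every common root in $\Omega$ has a good positive index. If there is none, then $E=0$ and $\Xi_\Delta=\emptyset$. Otherwise $\Xi_\Delta\ne\emptyset$; let $l$ be the least such index. The cells outside $\Omega_{w_l}$ have indices $e,\dots,l-1$, and their number is even. So ($*$) applies to $\Omega'=\Omega_{w_l}$.

\medskip\noindent\fbox{$t>0$}
Here $N\neq0$. If $|N|\le-e$, the cells of $\Omega$ have $2|N|$ consecutive indices. Then $\Xi_\Delta\neq\emptyset$, and ($*$) applies to $\Omega$. If $\Omega$ contains some $w_l$ with $l$ good and $|e|<l\le e'$, take the largest such $l$. The cells of $\Omega_{w_l}$ have indices $e,\dots,l$, so ($*$) applies to $\Omega_{w_l}$, and again $\Xi_\Delta\neq\emptyset$. If there is no such $l$ and $e>0$, then $\Omega$ contains no common root, so $E=0$ and $\Xi_\Delta=\emptyset$.

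In the remaining situation $\ell:=-e\geq0$, $|N|>\ell$, and there is no such $l$. Then the roots of $P_1$ in $\Omega$ are exactly the $w_l$ with $|l|\le\ell$, and the same is true for $P_2$. Also, $\Xi_\Delta$ is empty if and only if $\ell=0$.

Each of $\cF_1^\Omega$ and $\cF_2^\Omega$ is the sum of its submodules attached to $\Omega_{w_\ell}$ and $\Omega_{w_{-\ell}}$. These are cyclic: by Proposition \ref{cyclic} if $\ell>0$, since each has $2\ell$ consecutive cells, and trivially if $\ell=0$. The vectors $b^\circ_{w_{\pm\ell}}$ take the value $1$ at the respective top cells, so they are generators. Thus $E_1$, $E_2$ and $E$ are spanned by the set $\{b^\circ_{w_\ell},b^\circ_{w_{-\ell}}\}$. It has one element if $\ell=0$, and two otherwise. It is enough to prove that this set is linearly dependent in $E$.

Suppose it is independent. Then $E_1\to E$ and $E_2\to E$ are isomorphisms. Choose the sign so that $z=w_{\pm(\ell+1)}\in\Omega$, and put $w=w_{\pm\ell}$ and $\xi=\xi_{\pm\ell}\ne0$. The cells of weight $w$ for the two pairs are $\xi$ and $-\xi$, and neither has an arrow in $\Omega$. By Lemma \ref{arrows}, the linear forms
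\[
\psi_1(f)=f(\xi)|_{\delta=0},\qquad\psi_2(f)=f(-\xi)|_{\delta=0}
\]
are defined on $\cC_0^\Omega$. They factor through $E_1$ and $E_2$ respectively, and they agree on $b^\circ_{w_\ell}$ and $b^\circ_{w_{-\ell}}$. Hence $\psi_1=\psi_2$.

We evaluate both forms on $f=b_z^\circ$. After a translation and a change of sign, $\xi$ is a point $(m,n)$ with $0<m<p$ and $n>0$, and the point $(-m,n)$ has weight $z$. The latter is not a cell, so $m$ is the least element of $A_1$. Since $B_1=\{n\}$, the corner $(a-r_1,b-s_1)$ lies in $(-m,m)\times(-n,n)$. None of its other translates by $2\Z(p,q)$ does, as $m<p$. Since $|A_1|$ is odd, $a+r_1$ lies in $(m,2p-m)+2p\Z$. So no translate of $(a+r_1,b+s_1)$ lies in that box.

Thus exactly one of the linear factors of $P_{m,n}(h)$ vanishes, and at $\tau=0$ the element $\tilde P_{m,n}(\tilde h)$ has a simple zero in $\delta$. Also $N_{m,n}\neq0$, because $m<p$. The only nonzero component $f_{w'}$ with $w'\succ w$ is $f_z=1$, and $(m,n)$ is the only pair leading from $w$ to $z$. By \eqref{glue}, at $\tau=0$ we have
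\[
f_w=\frac{\delta u(\delta)}{\eps}+g(\delta,\eps)
\]
with power series $u,g$ and $u(0)\neq0$. Substituting $\eps=(\pm2\xi\delta+\delta^2)/4t$ gives
\[
\psi_1(f)-\psi_2(f)=4t\,u(0)/\xi\neq0 .
\]
This contradiction finishes the proof of Theorem \ref{main}.\qed

\section{Subquotient structure}\label{appl}

\begin{corollary}\label{length}
Let $V(c,h)$ be reducible. Then $V'_{\alpha,\beta}\otimes L(c,h)$ has infinite length if and only if $t$ is a positive rational number, $\lambda\in\Z t+\Z$, and $H(\xi)\in h-\alpha-\beta+\Z$ for some $\xi\in\Gamma$.
\end{corollary}

\begin{proof}
There are infinitely many $\Delta\succeq H(\xi)$ exactly when $t$ is positive rational and $\xi\in\Z t+\Z$. There are only finitely many minimal models of central charge $c$. Now apply Theorem \ref{main}.
\end{proof}

\begin{lemma}\label{split}
Suppose that the highest weight of every composition factor of $Q$ is minimal with respect to $\preceq$. Then $Q$ is the direct sum of its composition factors.
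\end{lemma}

\begin{proof}
Let $L(c,\Delta)$ be a factor. The set $\{\Delta\}$ is closed, so the multiplicity is one, and $\bar F^{\{\Delta\}}\cong V(c,\Delta)$ is a submodule of $\bar F$. Its image in $Q$ is nonzero, because $L(c,\Delta)$ does not occur in $\bar F/\bar F^{\{\Delta\}}$. The other factors of $V(c,\Delta)$ do not occur in $Q$, so this image is $L(c,\Delta)$.
\end{proof}

\begin{corollary}
If $\lambda\notin\Z t+\Z$, then $Q$ is the direct sum of the irreducible Verma modules $V(c,H(\xi))$, where $\xi\in\Gamma$ and $H(\xi)\in h-\alpha-\beta+\Z$.
\end{corollary}

\begin{proof}
No root of $P_1$ is comparable with another weight, and $H$ is injective on $\Gamma$. Apply Theorem \ref{main} and Lemma \ref{split}.
\end{proof}

\subsection{Minimal models}\label{min}

Let $c=c_{p,q}$ and $t=q/p$, with $p,q>1$. A triple $((m,n),(r,s),(m',n'))$ of pairs of integers is \emph{admissible} if $m+r+m'$ and $n+s+n'$ are odd and
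\begin{equation}\label{adm}
|m-m'|<r<m+m'<2p-r,\qquad|n-n'|<s<n+n'<2q-s .
\end{equation}
All three pairs then label minimal models. Admissible triples describe the nonzero intertwining operators for the vertex operator algebra $L(c,0)$ \cite{Wang}.

\begin{theorem}\label{minimal}
Let $L(c,h)$ be a minimal model, $h=h_{r,s}$ with $0<r<p$ and $0<s<q$, and let $\alpha,\beta\in\C$. Let $\mathcal D$ be the set of weights $h_{m',n'}$ for which there is an admissible triple $((m,n),(r,s),(m',n'))$ with
\[
1-\beta=h_{m,n}\neq0,\qquad\alpha\equiv h_{m,n}+h-h_{m',n'}\pmod\Z .
\]
Then
\[
\bigl(V'_{\alpha,\beta}\otimes L(c,h)\bigr)/W\cong\bigoplus_{\Delta\in\mathcal D}L(c,\Delta).
\]
In particular, the tensor product is reducible if and only if $\mathcal D\neq\emptyset$. It has length $|\mathcal D|+1$ and exactly $2^{|\mathcal D|}$ nonzero submodules.
\end{theorem}

\begin{proof}
The two distinguished pairs are $(r,s)$ and $(p-r,q-s)$, in some order. The elements of the two sets $\Gamma_\nu$ can be written as $\xi=\lambda+it-j$ and $\xi'=\lambda+i't-j'$, where
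\begin{gather*}
|i|<r<i'<2p-r,\qquad|j|<s<j'<2q-s,\\
i\equiv i'\equiv r-1,\qquad j\equiv j'\equiv s-1\pmod2 .
\end{gather*}
Since $0<i'-i<2p$, the vector $(i'-i,j'-j)$ is not in $2\Z(p,q)$. Hence $\xi\neq\xi'$ and $\Gamma=\emptyset$. By Theorem \ref{main} and Lemma \ref{split}, $Q$ is the direct sum of the minimal models whose weights are common roots of $P_1,P_2$ in $h-\alpha-\beta+\Z$.

A common root arises exactly when $\xi=-\xi'$. Put $m=(i'+i)/2$, $m'=(i'-i)/2$, $n=(j'+j)/2$ and $n'=(j'-j)/2$. The conditions on $i,j,i',j'$ become the conditions of admissibility. The equation $\xi=-\xi'$ becomes $\lambda=-(mt-n)$, and then $H(\xi)=h_{m',n'}$. The polynomials $P_1,P_2$ do not depend on the sign of $\lambda$. This proves the formula whenever $V'_{\alpha,\beta}=V_{\alpha,\beta}$ and $\beta\neq1$.

If $\beta=1$, then $h_{m,n}=0$, and \eqref{adm} forces $h_{m',n'}=h$. So $Q=L(c,h)$ if $\alpha\in\Z$, and $Q=0$ otherwise. In both cases $V'_{\alpha,1}\otimes L(c,h)=W$. This also covers $V'_{0,0}\cong V'_{0,1}$, for which $\mathcal D=\emptyset$ because $1\succ0$ is not the weight of a minimal model. The last statement holds because every nonzero submodule contains $W$.
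\end{proof}

The conjecture in Section 5.1 of \cite{Rad} has two parts. The first is the reducibility criterion in Theorem \ref{minimal}. Here $\alpha$ is to be read modulo $\Z$, and $h_{m,n}=0$ is to be excluded, as in the construction of homomorphisms in that paper. The second part asserts that the quotient is irreducible, that is, $|\mathcal D|\le1$. The next two examples disprove it.

\begin{example}[Three-state Potts model]
Let $(p,q)=(5,6)$, so that $c=\frac45$ and $h_{1,3}=\frac23$. The triple $((1,3),(1,3),(1,n'))$ is admissible for $n'=1,3,5$, with weights $0,\frac23,3$. Hence
\[
\Bigl(V'_{\frac13,\frac13}\otimes L(\tfrac45,\tfrac23)\Bigr)\Big/W\cong L(\tfrac45,0)\oplus L(\tfrac45,3).
\]
\end{example}

\begin{example}
Let $p=2$, and let $q\geq5$ be odd with $\omega$ distinct prime divisors. Take $h=1-\beta=h_{1,(q-1)/2}$ and $\alpha=2h$. The weights allowed by admissibility are
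\[
h_{1,2j+1}=\frac{2j(j+1)}q-j,\qquad0\le j\le\frac{q-3}2,
\]
and $\mathcal D$ consists of the integers among them. The congruence $j(j+1)\equiv0\pmod q$ has $2^\omega$ solutions, which are paired by $j\mapsto-1-j$. So the tensor product has length $2^{\omega-1}+1$, which is unbounded.
\end{example}

\subsection{Other examples}\label{other}

\begin{example}
Let $t\notin\Q$ and $\Delta\in h-\alpha-\beta+\Z$. If $\Xi_\Delta$ has one or two elements, then $[Q:L(c,\Delta)]=1$. The only other nonempty possibility is $\Xi_\Delta=\{\pm mt\pm n\}$ with $m,n>0$. Then $\dim\cP_1=3$ and $\xi^2\notin\cP_1$, so the multiplicity is $2$.
\end{example}

\begin{example}
Let $c=1$, $h=n^2/4$, $\beta=1-m^2/4$ and $\alpha=mn/2$, where $n\geq0$ and $m\geq1$ are integers and $m\neq2$. Here $t=1$, $\Gamma=m+I_{n+1}$ and $\eta=\eta'=0$. The composition factors of $Q$ are the modules $L(1,j^2/4)$ with $j\geq\max(m-n,0)$ and $j\equiv m+n\pmod2$. Each occurs once.
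\end{example}

\begin{example}
The bound in Theorem \ref{main} is attained. Let $t=\frac23$ and $\lambda=0$, so that $c=0$ and $\beta=\frac{25}{24}$. Take $h=h_{9,2}=\frac{143}{24}$ and $\alpha=\frac{11}{12}$. The weights of $Q$ are integers, and $\Gamma_1=\Gamma_2$. The elements of $\Gamma$ with integral weight are $\xi=\pm n/3$ for the following $n$.
\[
\begin{array}{c|cccccc}
n&1&5&7&11&13&19\\\hline
H(n/3)&0&1&2&5&7&15\\
\tfrac{2}{\sqrt3}\,\eta(n/3)&1&-1&1&-1&1&1\\
\eta'(n/3)&1&1&-1&-1&1&-1
\end{array}
\]
The order on the relevant weights is
\[
0\prec\{1,2\}\prec\{5,7\}\prec\{12,15\}\prec\{22,26\}\prec\cdots .
\]
Computing $\mu$ from the table, we find that $L(0,\Delta)$ has multiplicity $1$ for $\Delta=0$, multiplicity $2$ for $\Delta=1,2$, multiplicity $3$ for $\Delta=5,7$, and multiplicity $4$ for $\Delta=12,15,22,26,\dots$
\end{example}

\begin{thebibliography}{99}

\bibitem{Backelin} E. Backelin, Representation of the category $\mathcal O$ in Whittaker categories, Internat. Math. Res. Notices (1997), no. 4, 153--172.

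\bibitem{CGZ} H. Chen, X. Guo, K. Zhao, Tensor product weight modules over the Virasoro algebra, J. London Math. Soc. 88 (2013), 829--844; arXiv:1301.0526.

\bibitem{FF88} B. Feigin, D. Fuchs, Cohomology of some nilpotent subalgebras of the Virasoro and Kac--Moody Lie algebras, J. Geom. Phys. 5 (1988), 209--235.

\bibitem{FF90} B. Feigin, D. Fuchs, Representations of the Virasoro algebra, in: Representation of Lie Groups and Related Topics, Gordon and Breach, 1990, 465--554.

\bibitem{Fiebig} P. Fiebig, Centers and translation functors for the category $\mathcal O$ over Kac--Moody algebras, Math. Z. 243 (2003), 689--717.

\bibitem{IK} K. Iohara, Y. Koga, Representation Theory of the Virasoro Algebra, Springer, 2011.

\bibitem{Kent} A. Kent, Projections of Virasoro singular vectors, Phys. Lett. B 278 (1992); arXiv:hep-th/9204098.

\bibitem{Mathieu} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

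\bibitem{Rad} G. Radobolja, Application of vertex algebras to the structure theory of certain representations over the Virasoro algebra, Algebr. Represent. Theory 17 (2014); arXiv:1301.0737.

\bibitem{Soergel} W. Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem{Wang} W. Wang, Rationality of Virasoro vertex operator algebras, Internat. Math. Res. Notices (1993), no. 7, 197--211.

\bibitem{Yan} S. Yanagida, Norm of logarithmic primary of Virasoro algebra, Lett. Math. Phys. 98 (2011); arXiv:1010.0528.

\bibitem{Zam1} Al. Zamolodchikov, Conformal symmetry in two dimensions: an explicit recurrence formula for the conformal partial wave amplitude, Comm. Math. Phys. 96 (1984), 419--422.

\bibitem{Zam2} Al. Zamolodchikov, Higher equations of motion in Liouville field theory, Internat. J. Modern Phys. A 19, suppl. 2 (2004), 510--523.

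\bibitem{Zhang} H. Zhang, A class of representations over the Virasoro algebra, J. Algebra 190 (1997), 1--10.

\end{thebibliography}

\end{document}
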